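\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\oc}{\mathrm{oc}}
\newcommand{\piet}{\pi_1^{\et}}
\newcommand{\pipet}{\pi_1^{\mathrm{pro\acute{e}t}}}
\newcommand{\piC}{\pi_1^{\mathcal C}}
\newcommand{\pidJ}{\pi_1^{\mathrm{dJ},\tau}}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\wLoc}{\mathrm{wLoc}}
\newcommand{\UFEt}{\mathrm{UF\acute{E}t}}
\newcommand{\Sets}{\mathrm{Sets}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bk}{\bar k}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}

\newtheorem{theorem}{Theorem}[section]
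\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{rmk}[theorem]{Remark}

\title[Fundamental exact sequence without finiteness assumptions]{Fundamental Exact Sequence for the Pro-\'Etale Fundamental Group without Finiteness Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{pro-\'etale fundamental group, fundamental exact sequence, geometric coverings, de Jong fundamental group}

\begin{document}

\begin{abstract}
By a theorem of Lara, the pro-\'etale fundamental group of a geometrically connected scheme $X$ of finite type over a field $k$ is an extension of $\Gal_k$ by $\pipet(X_{\bk})$.

We prove that for \emph{every} $k$-scheme $X$ the group $\pipet(X_{\bk})$ maps homeomorphically onto the kernel of $\pipet(X)\to\Gal_k$. The last map is a quotient map whenever $X_{\bk}$ is connected and locally topologically noetherian, and in several more general cases. For connected locally topologically noetherian $X$ we give a necessary and sufficient condition, and we show that surjectivity can fail for a geometrically connected noetherian scheme of dimension one.

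The results hold for all torsors under profinite groups. The method also gives the fundamental exact sequence for the de Jong fundamental group of a taut rigid space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bhatt and Scholze \cite{BS} attach to a connected locally topologically noetherian scheme $X$ with a geometric point $\bx$ a topological group $\pipet(X,\bx)$, the {\bf pro-\'etale fundamental group}. It is the automorphism group of the fibre functor on the category $\Cov_X$ of {\bf geometric coverings}. These are the \'etale $X$-schemes, possibly of infinite degree, that satisfy the valuative criterion of properness. The group need not be compact, and it may have few open normal subgroups.

The definition as an automorphism group makes sense for any scheme. We need this generality, since $X_{\bk}$ need not be topologically noetherian when $X$ is. There is then a choice to make: the three descriptions of $\Cov_X$ in \cite{BS} may give different categories (Defn.~\ref{def:three}). We write $\pipet$ for the group defined by separated geometric coverings, but the first two of our theorems are proved for all three choices. On locally topologically noetherian schemes, all three give the group of Bhatt and Scholze.

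\subsection*{Earlier results}
Let $X$ be a geometrically connected scheme over a field $k$.
\begin{enumerate}
\item Grothendieck proved that $1\to\piet(X_{\bk})\to\piet(X)\to\Gal_k\to1$ is exact if $X$ is quasi-compact and quasi-separated (qcqs) \cite[Exp.~IX, Th\'eor\`eme 6.1]{SGA1}. See \cite{HHW} for the version for \'etale homotopy types.
\item Lara proved the analogue for $\pipet$, which is the result we improve.
\begin{theorem}[\cite{Lara}]\label{thm:Lara}
If $X$ is of finite type over $k$, then
\[
1\to\pipet(X_{\bk})\to\pipet(X)\to\Gal_k\to1
\]
is exact, the first map is a topological embedding, and the second is a quotient map.
\end{theorem}
\item Haine, Holzschuh, Lara, Mair, Martini and Wolf obtained a fibre sequence of condensed homotopy types for qcqs $X$. If moreover $X_{\bk}$ has finitely many irreducible components, they deduced a short exact sequence for the quasiseparated quotient of the condensed fundamental group \cite[Thms.~1.1 and 1.11]{Cond}. Under these assumptions, $\pipet$ is obtained from their group by a further completion \cite[Thm.~1.9]{Cond}.
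\end{enumerate}

There are three obstacles to removing the finiteness assumption from Thm.~\ref{thm:Lara}.
\begin{itemize}
\item A covering of $X_{\bk}$ need not descend to a finite extension of $k$ \cite[\S4.1]{Lara}. Lara's way around this uses a finite normalization map, a finite van Kampen presentation, and points defined over finite extensions. None of these exists in general.
\item Without quasi-compactness, the statement is false for $\piet$, even for curves locally of finite type (Ex.~\ref{ex:etale}).
\item Coverings of $X_{\bk}$ need not be classified by a group, so one cannot simply translate between exact sequences and categories of $G$-sets.
\end{itemize}

\subsection*{Our results}
Exactness on the left and in the middle needs no assumption at all.

\begin{theorem*}[Thm.~\ref{thm:left}]
Let $X$ be any scheme over a field $k$ and let $\bx$ be a geometric point of $X_{\bk}$. Then
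\[
1\to\pipet(X_{\bk},\bx)\to\pipet(X,\bx)\xrightarrow{\ \rho\ }\Gal_k
\]
is exact as a sequence of abstract groups, and the first map is a closed topological embedding. An element $\sigma$ lies in the image of $\rho$ if and only if $\bx$ is joined to its $\sigma$-conjugate by a path on $X_{\bk}$.
\end{theorem*}

On the right, some form of connectedness is required. A non-empty scheme is \emph{chain-connected} if any two points are linked by a finite chain of specializations and generizations.

\begin{theorem*}[Thm.~\ref{thm:right}]
The map $\rho$ is a quotient map, so that the full conclusion of Thm.~\ref{thm:Lara} holds, in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $X_{\bk}$ is connected and has locally finitely many irreducible components;
\item $X_{\bk}$ is connected, $X$ has locally finitely many irreducible components, and for some $\xi\in X$ the separable closure of $k$ in $\kappa(\xi)$ is finite over $k$;
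\item $X$ is qcqs and $X_{\bk}$ is chain-connected.
\end{enumerate}
\end{theorem*}

Case (a) includes {\bf the whole range in which both groups are defined in \cite{BS}}. In particular it covers all geometrically connected schemes locally of finite type.

One would like to assume only that $X$ is locally topologically noetherian and geometrically connected. {\bf The statement is then false}: there is a geometrically connected noetherian $\bbF_p$-scheme of dimension one for which the image of $\rho$ is $\bbZ\subset\widehat{\bbZ}$ (Ex.~\ref{ex:noetherian}). The exact condition is that the Galois theory of Bhatt and Scholze remains valid on $X_{\bk}$.

\begin{theorem*}[Thm.~\ref{thm:criterion}]
Let $X$ be a connected locally topologically noetherian $k$-scheme. The conclusion of Thm.~\ref{thm:Lara} holds for $X$ if and only if the fibre functors on $\Cov_{X_{\bk}}$ at all geometric points are isomorphic and induce an equivalence $\Cov_{X_{\bk}}\simeq\pipet(X_{\bk})-\Sets$.
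\end{theorem*}

We prove all three theorems with $X_{\bk}\to X$ replaced by an arbitrary torsor $q:Y\to X$ under a profinite group. The main point is that {\bf the direct image $q_*Z$ of a covering $Z$ of $Y$ is a covering of $X$} (Prop.~\ref{prop:push}). If $Z\to Y$ is surjective, then so is $q^*q_*Z\to Z$. Thus, even when $Z$ is not defined at a finite level, it is canonically a quotient of a covering that comes from $X$. This is a geometric form of the classical coinduction from a subgroup. No normalization or van Kampen theorem is needed, and we do not use Thm.~\ref{thm:Lara}.

In the introduction of \cite{Lara}, the hope is expressed that similar results hold for de Jong's fundamental group \cite{dJ} of a rigid space. Our method confirms this.

\begin{theorem*}[Thm.~\ref{thm:dJ}]
Let $X$ be a taut rigid space over a non-archimedean field $K$ with completed algebraic closure $C$, and assume that $X_C$ is connected. Then
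\[
1\to\pi_1^{\mathrm{dJ}}(X_C)\to\pi_1^{\mathrm{dJ}}(X)\to\Gal_K\to1
\]
is exact, the first map is a topological embedding, and the second is a quotient map. The same holds, without tautness, for the group $\pi_1^{\mathrm{dJ},\et}$ of \cite{ALY2}, which classifies pro-\'etale local systems.
\end{theorem*}

We do not treat the admissible variant of \cite{ALY2} or the geometric arc fundamental group of \cite{ALY1}.

\subsection{Conventions and notations}
\begin{itemize}
\item Schemes are arbitrary unless stated otherwise. Geometric points take values in algebraically closed fields. We write $k^s\subset\bk$ for the separable closure.
\item A sheaf on a scheme is a sheaf of sets on its small \'etale site. We identify an \'etale scheme with the sheaf it represents.
\item The final sheaf is $\mathbf 1$. We put $Z^+=Z\sqcup\mathbf 1$, and $\mathbf 2=\mathbf 1^+$ is the constant sheaf $\{1,0\}$, where $0$ is the added point.
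\item A \emph{strictly local} scheme is the spectrum of a strictly henselian local ring.
\item A scheme has \emph{locally finitely many irreducible components} if each quasi-compact open subset has finitely many.
\item Compact spaces are Hausdorff. A quotient map of topological groups is a continuous open surjective homomorphism.
\end{itemize}

\section{Coverings and $\pipet$ of arbitrary schemes}

\subsection{Overview of the results we use}
A connected component of a qcqs scheme is given its scheme structure as the limit of its clopen neighbourhoods. We call a scheme \emph{componentwise strictly local}, or \emph{c.s.l.}, if it is affine and all its connected components are strictly local.

\begin{fact}\label{fact:standard}\leavevmode
\begin{enumerate}
\item Global sections of the pullbacks of a sheaf turn cofiltered limits of qcqs schemes with affine transition maps into colimits \cite[Exp.~VII, \S5]{SGA4}.
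\item Direct image along an integral morphism commutes with arbitrary base change \cite[Exp.~VIII, 5.6]{SGA4}.
\item Every scheme has a pro-\'etale cover by c.s.l.\ schemes, for instance by w-strictly local ones \cite[\S2.2]{BS}.
\item A map from a strictly local scheme to $X$ lifts to some member of any pro-\'etale cover of $X$. Indeed, by Olivier's theorem a local weakly \'etale homomorphism out of a strictly henselian local ring is an isomorphism \cite[\S2.3]{BS}.
\item A sheaf on $X$ is represented by an algebraic space \'etale over $X$. If this space is separated over $X$, it is a scheme \cite[Tag 0417]{Stacks}.
\end{enumerate}
\end{fact}

\begin{defn}[{cf.\ \cite[Defn.~7.3.1]{BS}}]\label{def:three}
For a scheme $X$, we define three full subcategories of sheaves on $X$.
\begin{itemize}
\item $\Loc_X$ consists of the sheaves that become constant on a pro-\'etale cover.
\item $\Cov_X$ consists of the separated \'etale $X$-schemes satisfying the valuative criterion of properness.
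\item $\wLoc_X$ consists of the sheaves whose pullback to every strictly local $X$-scheme is constant.
\end{itemize}
\end{defn}

Our description of $\wLoc_X$ is equivalent to the one in \cite{BS}, by Lm.~\ref{lem:local} below and Fact~\ref{fact:standard}(3),(4). We have added separatedness to the definition of $\Cov_X$; it is automatic for locally topologically noetherian $X$.

\begin{fact}[{\cite[Lm.~7.3.9, Lm.~7.4.1 and its proof, Thm.~7.2.5]{BS}}]\label{fact:BS}
If $X$ is locally topologically noetherian, the three categories coincide. If $X$ is also connected, the stalk functors at any two geometric points are isomorphic, and they induce equivalences $\Cov_X\simeq\pipet(X,\bx)-\Sets$.
\end{fact}

\subsection{Local structure of coverings}
The first lemma is a paracompactness argument, and is needed only for $\Loc$.

\begin{lemma}\label{lem:profinite}
Let $T'\to T$ be a surjection of profinite sets. A sheaf $M$ on $T$ whose pullback to $T'$ is locally constant is itself locally constant.
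\end{lemma}
\begin{proof}
We view sheaves as \'etal\'e spaces. As $T'\to T$ is a closed surjection, the cardinality of $M_t$ is locally constant in $t$, and any two local sections of $M$ agree on a relatively closed set. So $M$ is Hausdorff, and we may assume that $T'\times_TM=T'\times S$ for a set $S$.

The projection $f:T'\times S\to M$ is proper and surjective. Hence the compact sets $K_s=f(T'\times\{s\})$ cover $M$, and every compact subset of $M$ meets only finitely many of them. Consider the equivalence relation on $S$ generated by $K_s\cap K_{s'}\ne\emptyset$. Each class $I$ is countable. The set $M_I=\bigcup_{s\in I}K_s$ is clopen, since it and its complement are locally finite unions of closed sets. Moreover $f^{-1}(M_I)=T'\times I$, so all stalks of $M_I$ have cardinality $|I|$.

As $M_I$ is $\sigma$-compact, it is a disjoint union of compact open sets $B_1,B_2,\dots$, each mapping homeomorphically onto a clopen subset of $T$. Order each stalk by the indices of the $B_m$ containing its points. For a positive integer $n\le|I|$, the index of the $n$-th point of the stalk at $t$ is locally constant in $t$. So the $n$-th points form a global section, and these sections trivialize $M_I$. Thus $M=\bigsqcup_IM_I$ is constant.
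\end{proof}

\begin{lemma}\label{lem:local}
Let $W$ be qcqs, and let $c^*$ be the pullback functor from sheaves on the profinite set $T=\pi_0(W)$ to sheaves on $W$.
\begin{enumerate}
\item The functor $c^*$ is fully faithful.
\item If $W$ is c.s.l., the essential image of $c^*$ is $\wLoc_W$.
\item We have $c^*M\in\Loc_W$ if and only if $M$ is locally constant.
\end{enumerate}
\end{lemma}
\begin{proof}
By Fact~\ref{fact:standard}(1), $(c_*Z)_t=\Gamma(W_t,Z)$, where $W_t$ is the component corresponding to $t$. So $M\to c_*c^*M$ is always an isomorphism, which gives (1). Likewise $c^*c_*Z\to Z$ is an isomorphism if $Z$ is constant on every $W_t$. As $c^*M$ is constant on every connected $W$-scheme, (2) follows.

In (3), only the direct implication needs proof. If $c^*M\in\Loc_W$, there is a surjection $W'\to W$ with $W'$ a finite disjoint union of affine schemes on which $c^*M$ is constant. By (1), $M$ becomes locally constant on $\pi_0(W')$, and Lm.~\ref{lem:profinite} applies.
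\end{proof}

Call a sheaf \emph{separated} if, for any two sections over an \'etale $X$-scheme $V$, the open subset of $V$ on which they agree is closed. Equivalently, the algebraic space representing it is separated over $X$.

\begin{lemma}\label{lem:cov}
The category $\Cov_X$ consists exactly of the separated objects of $\wLoc_X$. Moreover, $\Loc_X\subset\Cov_X$.
\end{lemma}
\begin{proof}
Let $S$ be strictly local and $Z\in\Cov_S$. Each point of the closed fibre lies on a unique section. These sections are open, and they are pairwise disjoint because $Z$ is separated and $S$ is connected. By the valuative criterion, each point of $Z$ specializes into the closed fibre, so it lies on one of them. Hence $Z$ is constant. This shows $\Cov_X\subset\wLoc_X$.

Conversely, a separated $Z\in\wLoc_X$ is a separated \'etale scheme by Fact~\ref{fact:standard}(5). Let $R$ be a valuation ring over $X$ with fraction field $F$, and let $z\in Z(F)$. Extend $R$ to a valuation ring $R'$ of $\bar F$. It is strictly henselian, so $z$ extends to an $R'$-point. This point lies in an affine open $\Spec(B)\subset Z$, and the map $B\to R'$ has image in $R'\cap F=R$. So $z$ extends to $R$, and $Z\in\Cov_X$.

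Finally, $\Loc_X\subset\wLoc_X$ by Fact~\ref{fact:standard}(4), and separatedness can be checked on an fpqc cover.
\end{proof}

\begin{obs}\label{obs:formal}
Let $\calC\in\{\Loc,\Cov,\wLoc\}$.
\begin{enumerate}
\item The categories $\calC_X$ contain the finite \'etale covers. They are stable under pullback, finite products and $Z\mapsto Z^+$. The category $\wLoc_X$ is stable under finite limits and all colimits, hence under images and unions, as this is true for constant sheaves on a connected scheme.
\item Membership in $\calC_X$ can be checked on a pro-\'etale cover, by Fact~\ref{fact:standard}(4) and Lm.~\ref{lem:cov}.
\item A universal homeomorphism $X'\to X$ induces an equivalence $\calC_X\simeq\calC_{X'}$. Indeed, it identifies the \'etale sites, and it pulls a c.s.l.\ scheme back to a c.s.l.\ scheme with the same $\pi_0$. So the claim follows from Lemmas~\ref{lem:local} and~\ref{lem:cov}.
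\end{enumerate}
\end{obs}

\subsection{Paths and fundamental groups}
Fix $\calC\in\{\Loc,\Cov,\wLoc\}$.

\begin{defn}
A \emph{path} from $\bx$ to $\bx'$ on $X$ is an isomorphism between the stalk functors $Z\mapsto Z_{\bx}$ and $Z\mapsto Z_{\bx'}$ on $\calC_X$. We denote the set of paths by $\piC(X;\bx,\bx')$, and give it the coarsest topology for which $\gamma\mapsto\gamma(z)$ is locally constant for all $Z\in\calC_X$ and $z\in Z_{\bx}$. We put $\piC(X,\bx)=\piC(X;\bx,\bx)$ and $\pipet=\pi_1^{\Cov}$.
\end{defn}

By naturality, paths are compatible with finite products and preserve global sections.

\begin{lemma}
The paths from $\bx$ to $\bx'$ form a set, and $\piC(X,\bx)$ is a Noohi group.
\end{lemma}
\begin{proof}
Fix a pro-\'etale cover of $X$ by c.s.l.\ schemes $W_\alpha$, and an infinite cardinal $\kappa$ bounding the number of points of $\bigsqcup W_\alpha$. Call a sheaf small if it is generated by at most $\kappa$ sections over affine \'etale $X$-schemes. Small sheaves have stalks of size at most $\kappa$, and their isomorphism classes form a set.

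Let $Z\in\calC_X$. Partition the $W_\alpha$ into pieces on which $Z$ is trivialized: clopen subsets if $\calC=\Loc$ (Lm.~\ref{lem:local}), and connected components otherwise. A given germ of $Z$ lies in a small subsheaf $Z_0$. Given $Z_n$, choose a small subsheaf $Z_{n+1}\supset Z_n$ which, on each piece, contains the constant subsheaf generated by $Z_n$. This is possible because only $\kappa$ germs have to be added. The union of the $Z_n$ is small and constant on each piece, so it lies in $\calC_X$. Thus a path is determined by its values on small objects.

The group $\piC(X,\bx)$ is Hausdorff and has a basis of open subgroups at $1$. If a net is Cauchy for the two-sided uniformity, then it and its inverse converge pointwise, and the limit is a natural automorphism. So the group is Ra\u{\i}kov complete, hence Noohi by \cite[Prop.~7.1.5]{BS}.
\end{proof}

\section{Path lifting and direct images of coverings}

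\subsection{Abstract path lifting}
A stalk of a sheaf on a profinite set can be recovered from the global sections, provided there is one, by patching along clopen subsets. We use a relative form of this familiar construction.

Let $q:\mathcal Y\to\mathcal X$ be a morphism of topoi and put $B=q_*\mathbf 2$. For $Z\in\mathcal Y$, consider the map $\mathbf 2\times Z\times Z\to Z$ given by $(1,a,b)\mapsto a$ and $(0,a,b)\mapsto b$. Applying $q_*$ gives a morphism
\[
B\times q_*Z\times q_*Z\to q_*Z,\qquad(e,a,b)\mapsto[e;a,b].
\]
For a point $\by$ of $\mathcal Y$ with image $\bx$, the counit $q^*q_*Z\to Z$ gives an evaluation map
\[
\ev_{\by}:(q_*Z)_{\bx}\to Z_{\by}.
\]
If $\ev_{\by}(e)=1$, then $\ev_{\by}[e;a,b]=\ev_{\by}(a)$.

\begin{defn}
The point $\by$ is \emph{good} if the following hold for all $Z\in\mathcal Y$.
\begin{enumerate}[label=(P\arabic*)]
\item The map $\ev_{\by}:(q_*(Z^+))_{\bx}\to Z^+_{\by}$ is surjective.
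\item If $a,b\in(q_*Z)_{\bx}$ and $\ev_{\by}(a)=\ev_{\by}(b)$, there is $e\in B_{\bx}$ with $\ev_{\by}(e)=1$ and $[e;a,b]=b$.
\end{enumerate}
\end{defn}

\begin{proposition}\label{prop:abstract}
Let $\mathcal A\subset\mathcal X$ and $\calD\subset\mathcal Y$ be full subcategories that contain $\mathbf 1$ and are stable under finite products and $Z\mapsto Z^+$. Assume that $q^*\mathcal A\subset\calD$ and $q_*\calD\subset\mathcal A$. Define paths and their topology by means of $\mathcal A$ and $\calD$. Let $\by,\by'$ be good points with images $\bx,\bx'$.

Then $q$ induces a homeomorphism from the space of paths $\by\to\by'$ onto the space of those paths $\gamma:\bx\to\bx'$ which satisfy
\begin{equation}\label{eq:cond}
\ev_{\by'}(\gamma e)=\ev_{\by}(e)\qquad\text{for all }e\in B_{\bx}.
\end{equation}
\end{proposition}
\begin{proof}
Let $\delta:\by\to\by'$ be a path. Its image $\gamma$ is given by $\gamma_A=\delta_{q^*A}$, and depends continuously on $\delta$. For $Z\in\calD$ the counit is a morphism in $\calD$, so
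\begin{equation}\label{eq:formula}
\delta(\ev_{\by}(a))=\ev_{\by'}(\gamma a)\qquad\text{for all }a\in(q_*Z)_{\bx}.
\end{equation}
For $Z=\mathbf 2$ this is \eqref{eq:cond}. By (P1), any $z\in Z_{\by}\subset Z^+_{\by}$ is of the form $\ev_{\by}(a)$, and by \eqref{eq:formula} for $Z^+$ the element $\delta(z)$ depends only on $\gamma a$. Hence $\delta\mapsto\gamma$ is a topological embedding.

Now let $\gamma$ satisfy \eqref{eq:cond}. Suppose that $Z\in\calD$ and that $a,b\in(q_*Z)_{\bx}$ have the same value at $\by$. Choose $e$ as in (P2). The patching map is a morphism in $\mathcal A$, so
\[
\gamma b=\gamma[e;a,b]=[\gamma e;\gamma a,\gamma b].
\]
As $\ev_{\by'}(\gamma e)=1$, we obtain $\ev_{\by'}(\gamma b)=\ev_{\by'}(\gamma a)$.

Together with (P1), this shows that \eqref{eq:formula} defines maps $\delta:Z^+_{\by}\to Z^+_{\by'}$. They are natural for all morphisms $Z_1^+\to Z_2^+$. On $\mathbf 1^+=\mathbf 2$ we get the identity, by \eqref{eq:cond}. Naturality for $Z^+\to\mathbf 1^+$ then shows that $\delta$ maps $Z_{\by}$ into $Z_{\by'}$. These restrictions form a natural transformation, and the same construction applied to $\gamma^{-1}$ gives its inverse. So $\delta$ is a path.

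Finally, let $A\in\mathcal A$ and consider $A\to q_*q^*A\to q_*((q^*A)^+)$. Followed by $\ev_{\by}$, it gives the inclusion $A_{\bx}\subset(q^*A)^+_{\by}$, and similarly at $\by'$. Naturality of $\gamma$ for this morphism yields $\delta_{q^*A}=\gamma_A$.
\end{proof}

\subsection{Application to torsors under profinite groups}
Let $G$ be a profinite group. By a \emph{$G$-torsor} $q:Y\to X$ we mean the limit of a compatible system of finite \'etale right $G/N$-torsors $Y_N\to X$, where $N$ runs through the open normal subgroups. The map $q$ is integral and universally open. It is a pro-\'etale cover, and $Y\times_XY=Y\times G$.

The lifts to $Y$ of a geometric point $\bx$ of $X$ form a profinite set $Y_{\bx}=\varprojlim(Y_N)_{\bx}$, on which $G$ acts simply transitively. Since $Y_N\in\calC_X$, a path $\gamma:\bx\to\bx'$ induces a $G$-equivariant bijection $\gamma:Y_{\bx}\to Y_{\bx'}$. By Fact~\ref{fact:standard}(2), for any sheaf $Z$ on $Y$,
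\begin{equation}\label{eq:stalk}
(q_*Z)_{\bx}=\Gamma(Y_{\bx},Z).
\end{equation}
Here we identify sheaves on the scheme $Y\times_X\bx$ with sheaves on the profinite set $Y_{\bx}$.

\begin{proposition}\label{prop:push}
Let $q:Y\to X$ be a $G$-torsor and $\calC\in\{\Loc,\Cov,\wLoc\}$. Then $q_*\calC_Y\subset\calC_X$.
\end{proposition}
\begin{proof}
By Fact~\ref{fact:standard}(2),(3) and Obs.~\ref{obs:formal}(2), we may assume that $X$ is c.s.l.\ and $Y=X\times G$. Put $T=\pi_0(X)$. Then $Y$ is c.s.l.\ with $\pi_0(Y)=T\times G$. Let $p:T\times G\to T$ be the projection.

Let $Z\in\wLoc_Y$. By Lm.~\ref{lem:local}, $Z=c^*M$ for a sheaf $M$ on $T\times G$. The base change map $c^*p_*M\to q_*c^*M$ is an isomorphism. Indeed, at a geometric point over $t\in T$ both stalks are $\Gamma(\{t\}\times G,M)$, by compactness of $G$ and by \eqref{eq:stalk} respectively. So $q_*Z=c^*p_*M\in\wLoc_X$.

Suppose that $Z$ is separated. Let $a,b\in(q_*Z)(V)=Z(V\times_XY)$, and let $E\subset V\times_XY$ be the clopen set where they differ. As sections of $q_*Z$, they agree exactly on the complement of the image of $E$ in $V$. This set is clopen, because $q$ is universally open and universally closed. So $q_*Z\in\Cov_X$ by Lm.~\ref{lem:cov}.

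Suppose that $Z\in\Loc_Y$. By Lm.~\ref{lem:local}(3), there are finite clopen partitions $T=\bigsqcup T_i$ and $G=\bigsqcup G_j$ such that $M$ is constant on each $T_i\times G_j$, say with value $S_{ij}$. Then $p_*M$ is constant on $T_i$, with value $\prod_j\mathrm{Maps}_{\mathrm{cts}}(G_j,S_{ij})$. So $q_*Z\in\Loc_X$.
\end{proof}

\begin{theorem}[path lifting]\label{thm:lifting}
Let $q:Y\to X$ be a $G$-torsor, and let $\by,\by'$ be geometric points of $Y$ over $\bx,\bx'$. Then $q$ induces a homeomorphism
\[
\piC(Y;\by,\by')\xrightarrow{\ \sim\ }\{\gamma\in\piC(X;\bx,\bx')\mid\gamma\by=\by'\}.
\]
\end{theorem}
\begin{proof}
Every geometric point is good, by \eqref{eq:stalk}. Indeed, a germ at $\by$ extends to a clopen neighbourhood in $Y_{\bx}$, and then to a global section of $Z^+$ by using the added point on the complement. Two sections with the same germ at $\by$ agree on a clopen neighbourhood, and we take its characteristic function for $e$. So, by Prop.~\ref{prop:push}, we can apply Prop.~\ref{prop:abstract}.

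It remains to interpret \eqref{eq:cond}. The sheaf $B$ is the union of the finite \'etale covers $B_N=\mathcal Hom(Y_N,\mathbf 2)$, and $B_{\bx}$ is the set of locally constant functions $Y_{\bx}\to\{0,1\}$. A path $\gamma$ commutes with the inclusions $B_N\to B$ and the pairings $B_N\times Y_N\to\mathbf 2$. Hence $(\gamma e)(\gamma\by)=e(\by)$ for all $e\in B_{\bx}$. As locally constant functions separate the points of $Y_{\bx'}$, condition \eqref{eq:cond} is equivalent to $\gamma\by=\by'$.
\end{proof}

\begin{rmk}
A sheaf with non-empty stalks on a profinite set has a global section through every germ. So, by \eqref{eq:stalk}, every $Z\in\calC_Y$ with non-empty stalks is a quotient of the pullback of $q_*Z\in\calC_X$.
\end{rmk}

\section{Fundamental exact sequence}

\subsection{Statement of the results and examples}
Throughout this section, $q:Y\to X$ is a torsor under a profinite group $G$, the point $\by$ is a geometric point of $Y$ over $\bx$, and $\calC\in\{\Loc,\Cov,\wLoc\}$. We define a continuous homomorphism
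\[
\rho:\piC(X,\bx)\to G\qquad\text{by}\qquad\gamma\by=\by\cdot\rho(\gamma).
\]

\begin{theorem}\label{thm:left}
The sequence of abstract groups
\[
1\to\piC(Y,\by)\to\piC(X,\bx)\xrightarrow{\ \rho\ }G
\]
is exact, and the first map is a closed topological embedding. The image of $\rho$ consists of those $g\in G$ for which there is a path from $\by$ to $\by g$ on $Y$.
\end{theorem}
\begin{proof}
By Thm.~\ref{thm:lifting}, $\piC(Y;\by,\by g)$ maps homeomorphically onto the closed set $\rho^{-1}(g)$, for every $g\in G$.
\end{proof}

The next two theorems are proved in \S\ref{ss:proofs}.

\begin{theorem}\label{thm:right}
The map $\rho$ is a quotient map in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $Y$ is connected and has locally finitely many irreducible components;
\item $Y$ is connected, $X$ has locally finitely many irreducible components, and the set $q^{-1}(\xi)$ is finite for some point $\xi\in X$;
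\item $X$ is qcqs and $Y$ is chain-connected.
\end{enumerate}
In cases (a) and (b), $\rho$ has a continuous set-theoretic section.
\end{theorem}

\begin{defn}
A non-empty scheme $S$ \emph{has a Galois theory} if, for $\calC=\Cov$,
\begin{enumerate}[label=(G\arabic*)]
\item any two geometric points of $S$ are joined by a path, and
\item the stalk functor $\Cov_S\to\pipet(S,\bar s)-\Sets$ to discrete sets with a continuous action is an equivalence.
\end{enumerate}
\end{defn}

Connected locally topologically noetherian schemes have a Galois theory, by Fact~\ref{fact:BS}.

\begin{theorem}\label{thm:criterion}
Assume that $X$ has a Galois theory. Then $\rho:\pipet(X,\bx)\to G$ is a quotient map if and only if $Y$ has a Galois theory.
\end{theorem}

The statements in the introduction are the case $Y=X_{k^s}$, $G=\Gal_k$. We may replace $X_{k^s}$ by $X_{\bk}$ thanks to Obs.~\ref{obs:formal}(3). For (b), note that $\Spec(\kappa(\xi)\otimes_kk^s)$ is finite when the separable closure of $k$ in $\kappa(\xi)$ is finite over $k$. As another special case, for connected $X$ the kernel of $\pipet(X)\to\piet(X)$ is the pro-\'etale fundamental group of the universal profinite \'etale cover of $X$.

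If $X$ has a Galois theory and $Y$ is connected, then $\pipet(X,\bx)$ acts transitively on every $(Y_N)_{\bx}$, so $\rho$ has dense image. The first example shows that one cannot say more, even for noetherian $X$.

\begin{example}\label{ex:noetherian}
Let $k=\bbF_p$ and $X=\Spec(A)$, where
\[
A=\{f\in\bk[t]\mid f(1)=f(0)^p\}.
\]
So $X$ is an affine line with two points glued by means of the Frobenius. We have $\bk[t]=A+At$, so $A$ is a noetherian domain of dimension one by the Eakin--Nagata theorem. The map $f\otimes\lambda\mapsto(\lambda^{p^m}f)_m$ identifies
\[
A\otimes_k\bbF_{p^n}=\Big\{(f_m)\in\prod_{m\in\bbZ/n}\bk[t]\ \Big|\ f_{m+1}(1)=f_m(0)^p\Big\}.
\]
Thus $X_{\bbF_{p^n}}$ is a cycle of $n$ affine lines, which the Frobenius of $\bbF_{p^n}$ rotates by one step. In particular, $X$ is geometrically connected.

Let $Z$ be the chain of lines indexed by $m\in\bbZ$, glued by the same rule. It is a $\bbZ$-torsor over $X$, which is Zariski locally trivial on $X_{\bbF_{p^3}}$. We have $Z/n\bbZ=X_{\bbF_{p^n}}$, compatibly in $n$. So $\rho$ is the composite of the monodromy map $\pipet(X)\to\bbZ$ of $Z$ with $\bbZ\subset\widehat{\bbZ}=\Gal_k$. As $Z$ is connected, the image of $\rho$ is exactly $\bbZ$. Hence $\rho$ is neither surjective nor open.
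\end{example}

The second example shows that, for schemes which are not quasi-compact, our results have no analogue for $\piet$.

\begin{example}\label{ex:etale}
Let $k$ be a field with $\Gal_k$ infinite. Choose closed points $\xi_1,\xi_2,\dots$ of $\mathbb A^1_k$ with separable residue fields of degrees $3\le d_1<d_2<\cdots$. Take copies $L_1,L_2,\dots$ of $\mathbb A^1_k$, and form $X$ by gluing $L_n$ to $L_{n+1}$ along $\xi_n$. Then $X$ is geometrically connected and locally of finite type, so Thms.~\ref{thm:left} and~\ref{thm:right}(a) apply. We claim that $\piet(X_{\bk})\to\piet(X)$ is not injective.

Choose $e_n\in\xi_n(\bk)$ for each $n$. Let $Z$ be the double cover of $X_{\bk}$ which is trivial on each line, and whose sheets are interchanged exactly at the gluing points $e_n$. If the conjugate of $Z$ by $\sigma\in\Gal_k$ is isomorphic to $Z$, then for each $n$ the set $\{\sigma e_n\}$ is either $\{e_n\}$ or its complement in $\xi_n(\bk)$. As $d_n\ge3$, this means that $\sigma$ fixes every $e_n$. So $Z$ has infinitely many pairwise non-isomorphic conjugates.

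If the map of profinite groups were injective, there would be a finite Galois cover $X'\to X$ such that $Z$ splits over $X'_{\bk}$. All conjugates of $Z$ would then split over $X'_{\bk}$. But only finitely many double covers do so.
\end{example}

\subsection{Preparation for the proofs}
Let $S$ be a strictly local $X$-scheme with geometric points $\bu,\bv$. For $Z\in\calC_X$, the maps $Z_{\bu}\leftarrow\Gamma(S,Z)\to Z_{\bv}$ are bijective, and so define a path on $X$. A composite of finitely many such paths will be called a \emph{finite path}. The image of a finite path under a morphism of schemes is finite.

\begin{obs}\label{obs:chain}
On a chain-connected scheme, any two geometric points are joined by a finite path. Indeed, if the point under $\bu$ specializes to (or equals) the point under $\bv$, then both lift to the strict henselization at $\bv$.

A connected scheme with locally finitely many irreducible components is chain-connected, because the classes of points linked by chains are open.
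\end{obs}

Compact sets of paths of bounded length are used in \cite[\S4.3]{Lara}, where they come from a van Kampen presentation. Here is a version for all qcqs schemes.

\begin{lemma}\label{lem:compact}
If $X$ is qcqs, there are compact subsets $K_1,K_2,\dots$ of $\piC(X,\bx)$ whose union contains all finite paths from $\bx$ to $\bx$.
\end{lemma}
\begin{proof}
Choose a pro-\'etale cover $W\to X$ with $W$ c.s.l., and a lift of $\bx$ to $W$. Let $t_0\in T=\pi_0(W)$ be the component of this lift. The scheme $W\times_XW$ is qcqs. Let $T'$ be its profinite set of components, with projections $p_1,p_2:T'\to T$. By Lm.~\ref{lem:local}, each $Z\in\calC_X$ gives a sheaf $M_Z$ on $T$ with $(M_Z)_{t_0}=Z_{\bx}$ and an isomorphism $\theta_Z:p_1^*M_Z\to p_2^*M_Z$, both natural in $Z$.

Consider the profinite set
\[
E_n=\{(e_0,\dots,e_n)\in(T')^{n+1}\mid p_1(e_0)=p_2(e_n)=t_0,\ p_2(e_{i-1})=p_1(e_i)\text{ for }1\le i\le n\}.
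\]
Composing the $n+1$ pullbacks of $\theta_Z$ gives an automorphism of the constant sheaf $Z_{\bx}$ on $E_n$, natural in $Z$. This defines a continuous map $E_n\to\piC(X,\bx)$. Let $K_n$ be its image.

A finite loop is given by geometric points $\bx=\bu_0,\bu_1,\dots,\bu_n=\bx$ and strictly local $X$-schemes $S_1,\dots,S_n$, with lifts of $\bu_{i-1}$ and $\bu_i$ to $S_i$. By Fact~\ref{fact:standard}(4), each $S_i$ lifts to $W$, and it lands in a single component. Each $\bu_i$ now has two lifts to $W$, coming from $S_i$ and $S_{i+1}$; at the two ends, we use the chosen lift of $\bx$ for the missing one. These pairs define a point of $E_n$ that maps to the given loop.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:right} and \ref{thm:criterion}}\label{ss:proofs}

\begin{proof}[Proof of Thm.~\ref{thm:right}]
{\bf\emph{Step I: In cases (a) and (b), $Y$ is chain-connected and $q$ has a finite fibre.}}

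In case (a), chain-connectedness follows from Obs.~\ref{obs:chain}. Let $\xi$ be the generic point of an irreducible component of $X$. As $q$ is integral, every point of $q^{-1}(\xi)$ is the generic point of an irreducible component of $Y$. This fibre is quasi-compact, so it is finite.

In case (b), let $y_0\in q^{-1}(\xi)$. Its stabilizer in $G$ is closed of finite index, so it contains an open normal subgroup $N$. Then $y_0$ is the only point of $Y$ over its image in $Y_N$. The scheme $Y_N$ is connected and has locally finitely many irreducible components, so it is chain-connected. Specializations and generizations lift along the integral flat map $Y\to Y_N$. Hence every point of $Y$ is linked to $y_0$ by a chain.

\medskip
{\bf\emph{Step II: Surjectivity.}}

In all three cases $Y$ is chain-connected. So $\rho$ is surjective by Obs.~\ref{obs:chain} and Thm.~\ref{thm:left}. Moreover, conjugation by the image of a path on $Y$ identifies the maps $\rho$ for any two choices of $\by$.

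\medskip
{\bf\emph{Step III: Openness in cases (a) and (b).}}

We may assume that $\bx$ lies over a point $\xi$ with finite fibre. The action on stalks gives a continuous homomorphism $\Gal_{\kappa(\xi)}\to\piC(X,\bx)$. The orbits of $\Gal_{\kappa(\xi)}$ on $Y_{\bx}$ are the points of $q^{-1}(\xi)$. Hence its image $D\subset G$ is closed of finite index, that is, open. The surjection of profinite groups $\Gal_{\kappa(\xi)}\to D$ is open and has a continuous set-theoretic section. So $\rho$ is open and has a continuous section over $D$. Translating it by lifts of coset representatives gives a section over $G$.

\medskip
{\bf\emph{Step IV: Openness in case (c).}}

Every $g\in G$ is the image under $\rho$ of a finite loop, namely of the projection of a finite path from $\by$ to $\by g$. So $G=\bigcup_n\rho(K_n)$, with $K_n$ as in Lm.~\ref{lem:compact}. Let $U$ be an open subgroup of $\piC(X,\bx)$. Each $K_n$ is covered by finitely many cosets $\gamma U$, and these are closed. Thus $G$ is a countable union of compact sets $\rho(K_n\cap\gamma U)$. By Baire's theorem one of them has an interior point. So the subgroup $\rho(U)$ has an interior point, and is open.
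\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:criterion}]
Write $\Pi=\pipet(X,\bx)$ and $\Delta=\ker(\rho)$. By Thm.~\ref{thm:left}, $\Delta=\pipet(Y,\by)$ as topological groups.

Assume that $Y$ has a Galois theory. Then $\rho$ is surjective by (G1) and Thm.~\ref{thm:left}. Let $U\subset\Pi$ be an open subgroup. Let $A\in\Cov_X$ have stalk $\Pi/\Delta U$, with base point $a$. As $\Delta$ fixes $a$, (G2) for $Y$ gives a global section $\phi$ of $q^*A$ with $\phi(\by)=a$. It restricts to a locally constant function $\phi:Y_{\bx}\to A_{\bx}$. By Thm.~\ref{thm:lifting}, each $\gamma\in\Pi$ lifts to a path from $\by$ to $\gamma\by$. Paths preserve global sections, so $\gamma a=\phi(\by\rho(\gamma))$. Hence
\[
\rho(U)=\rho(\Delta U)=\{g\in G\mid\phi(\by g)=a\},
\]
which is open.

Conversely, assume that $\rho$ is a quotient map. Given a geometric point $\by'$ over $\bx'$, choose a path $\bx\to\bx'$. By surjectivity of $\rho$, we can change it by a loop so that it carries $\by$ to $\by'$. It then lifts to $Y$, which proves (G1). In particular, the stalk functor at $\by$ is faithful and conservative on $\Cov_Y$. We prove (G2) in three steps.

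\medskip
{\bf\emph{Step I: A supply of coverings.}}

For an open subgroup $U\subset\Pi$, let $X_U\in\Cov_X$ have stalk $\Pi/U$. The subgroup $H=\rho(U)$ is open, and the finite \'etale cover $Y/H$ has stalk $\Pi/\Delta U$. By (G2) for $X$, the projection $\Pi/U\to\Pi/\Delta U$ gives a map $X_U\to Y/H$. Put
\[
Z_U=X_U\times_{Y/H}Y\subset q^*X_U.
\]
This is an object of $\Cov_Y$, and its stalk at $\by$ is $\Delta U/U=\Delta/(\Delta\cap U)$.

\medskip
{\bf\emph{Step II: For $Z\in\Cov_Y$, every $\Delta$-stable subset of $Z_{\by}$ is the stalk of a subobject.}}

By Lm.~\ref{lem:cov}, a subsheaf of $Z$ that lies in $\wLoc_Y$ lies in $\Cov_Y$. Such subsheaves are stable under unions, so it suffices to treat an orbit $\Delta z$. Choose $a\in(q_*(Z^+))_{\bx}$ with $\ev_{\by}(a)=z$, and let $U\subset\Pi$ be its stabilizer. The image of
\[
Z_U\to q^*X_U\to q^*q_*(Z^+)\to Z^+
\]
has stalk $\Delta z$. Its intersection with $Z$ is the required subobject.

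\medskip
{\bf\emph{Step III: Fullness and essential surjectivity.}}

The graph of a $\Delta$-equivariant map $Z_{\by}\to Z'_{\by}$ is the stalk of a subobject of $Z\times Z'$. By conservativity, this subobject projects isomorphically onto $Z$. So the stalk functor is full.

An open subgroup $V\subset\Delta$ contains $\Delta\cap U$ for some open subgroup $U\subset\Pi$. Consider the equivalence relation on $\Delta/(\Delta\cap U)$ with quotient $\Delta/V$. It and its complement are the stalks of subobjects $R,R'\subset Z_U\times Z_U$. By (G1), $R$ is an equivalence relation with complement $R'$. So $Z_U/R\in\wLoc_Y$ is separated, and its stalk is $\Delta/V$. Taking disjoint unions, we obtain all continuous $\Delta$-sets.
\end{proof}

\section{Fundamental exact sequence for the de Jong fundamental group}

\subsection{Statement of the result}
Let $K$ be a non-archimedean field with completed algebraic closure $C$. A rigid $K$-space is an adic space locally of finite type over $K$. It is \emph{taut} if it is quasi-separated and its quasi-compact open subsets have quasi-compact closures. Taut spaces correspond to Hausdorff strictly analytic Berkovich spaces \cite[\S8.3]{Huber}.

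We follow the notation of \cite{ALY2}. Let $\UFEt_X$ be the category of disjoint unions of finite \'etale $X$-spaces. For $\tau\in\{\oc,\et\}$, let $\Cov^\tau_X$ consist of the \'etale $X$-spaces that lie in $\UFEt$ after pullback to an overconvergent open cover, respectively to an \'etale cover. Let $\pidJ(X,\bx)$ be the automorphism group of the stalk functor on $\Cov_X^\tau$. For $\tau=\oc$, this is de Jong's group $\pi_1^{\mathrm{dJ}}$.

\begin{theorem}\label{thm:dJ}
Let $X$ be a rigid $K$-space such that $X_C$ is connected, and let $\by$ be a geometric point of $X_C$ over $\bx$. Let $\tau\in\{\oc,\et\}$, and assume that $X$ is taut if $\tau=\oc$. Then the sequence of abstract groups
\[
1\to\pidJ(X_C,\by)\to\pidJ(X,\bx)\to\Gal_K\to1
\]
is exact. The first map is a topological embedding, and the second is a quotient map with a continuous set-theoretic section.
\end{theorem}

\subsection{Preparation for the proof}
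Below, $L$ runs through the finite Galois extensions of $K$ in $C$. We write $q:X_C\to X$ for the projection, so that $(q_*Z)(V)=Z(V_C)$ for $V$ \'etale over $X$.

\begin{fact}\label{fact:rigid}
Let $V$ be a rigid $K$-space.
\begin{enumerate}
\item We have $|V_C|=\varprojlim|V_L|$. If $V$ is qcqs, the category of finite \'etale $V_C$-spaces is the colimit of the categories of finite \'etale $V_L$-spaces. See \cite[\S2.4]{Huber} and \cite[Prop.~2.6.8]{KL}.
\item Locally on its source, an \'etale map to $V_C$ is the base change of an \'etale map to some $V_L$. This follows from (1), as an \'etale map is locally an open immersion followed by a finite \'etale map \cite[Lm.~2.2.8]{Huber}.
\item If $V$ is taut, the space $[V]$ of rank one points, with the quotient topology, is Hausdorff. The retraction $\sep:|V|\to[V]$ is closed with quasi-compact fibres, and the overconvergent open sets are the preimages of the open sets of $[V]$ \cite[Ch.~0, \S2.3 and Thm.~2.5.7]{FK}.
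\item The category $\Cov_V^{\et}$ is equivalent to the category of locally constant sheaves on the pro-\'etale site of $V$ \cite[Thm.~3]{ALY2}. In particular, an \'etale sheaf that lies \'etale locally in $\UFEt$ is represented by an object of $\Cov_V^{\et}$.
\item If $V$ is connected, the stalk functors on $\Cov_V^\tau$ at any two geometric points are isomorphic. See \cite[Thm.~2.9]{dJ} for $\tau=\oc$, and \cite[\S5.4]{ALY1} for a category containing $\Cov_V^{\et}$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:ufet}
If $X$ is qcqs and $Z\in\UFEt_{X_C}$, then $q_*Z\in\UFEt_X$.
\end{lemma}
\begin{proof}
Suppose first that $Z$ is finite \'etale. By Fact~\ref{fact:rigid}(1), it has compatible finite \'etale models $Z_L\to X_L$ for large $L$, and $Z(V_C)=\varinjlim Z_L(V_L)$ for affinoid $V$ \'etale over $X$. So $q_*Z$ is the directed union of the direct images of the $Z_L$ along the finite \'etale maps $X_L\to X$. These direct images are finite locally constant sheaves, hence finite \'etale $X$-spaces.

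A general $Z$ is a directed union of clopen finite \'etale subspaces $Z_\lambda$. As the spaces $V_C$ above are quasi-compact, $q_*Z=\bigcup q_*Z_\lambda$. So $q_*Z$ is again a directed union of finite \'etale $X$-spaces. An injective map between such spaces is a clopen immersion. Hence $q_*Z$ is the disjoint union of the connected components that occur, and each of them is finite \'etale.
\end{proof}

\begin{proposition}\label{prop:push-rigid}
If $\tau=\et$, or if $\tau=\oc$ and $X$ is taut, then $q_*\Cov^\tau_{X_C}\subset\Cov^\tau_X$.
\end{proposition}
\begin{proof}
Let $Z\in\Cov^\tau_{X_C}$.

Let $\tau=\et$. By Fact~\ref{fact:rigid}(4), we may assume that $X$ is affinoid. By Fact~\ref{fact:rigid}(2), there is an affinoid \'etale cover $V\to X_L$ such that $Z$ lies in $\UFEt$ over $V\times_LC$. Let $V'$ be the fibre product over $X_L$ of the $\Gal(L/K)$-conjugates of $V$. It is an \'etale cover of $X$, and the map
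\[
V'\times_KC=\bigsqcup_{\sigma\in\Gal(L/K)}V'\times_{L,\sigma}C\longrightarrow X_C
\]
factors through $V\times_LC$. By Lm.~\ref{lem:ufet}, $q_*Z$ lies in $\UFEt$ over $V'$. We conclude by Fact~\ref{fact:rigid}(4).

Let $\tau=\oc$. The space $X_C$ is taut, since $X$ is taut and $q$ is quasi-compact and quasi-separated. Let $x\in X$ be a rank one point. By Fact~\ref{fact:rigid}(1), the fibre $Q=q^{-1}(x)$ is profinite. It consists of rank one points, so it embeds into the Hausdorff space $[X_C]$. Partition $Q$ into finitely many compact sets, each contained in an overconvergent open set over which $Z$ lies in $\UFEt$. We can shrink these open sets so that they become pairwise disjoint. Their union is an overconvergent open set $O\supset Q$ with $Z|_O\in\UFEt_O$.

Every point of $X_C$ over $\sep^{-1}(x)$ is a specialization of a point of $Q$, so it lies in $O$. The map $q$ is closed, being topologically a limit of finite surjections, and $\sep^{-1}(x)$ is quasi-compact. So there is a quasi-compact open $U\supset\sep^{-1}(x)$ with $U_C\subset O$. By Lm.~\ref{lem:ufet}, $(q_*Z)|_U\in\UFEt_U$. As $\sep$ is closed, $U$ contains an overconvergent open neighbourhood of $x$. These neighbourhoods cover $X$ as $x$ varies. The spaces representing $q_*Z$ over them glue to an object of $\Cov_X^{\oc}$.
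\end{proof}

\subsection{Proof of Theorem \ref{thm:dJ}}
We first check that every geometric point $\by$ of $X_C$ is good. An \'etale neighbourhood $V\to X_L$ of the image of $\by$ is also an \'etale neighbourhood of $\bx$ in $X$, and $V\times_LC$ is a clopen neighbourhood of $\by$ in $V_C=V\times_KC$.

By Fact~\ref{fact:rigid}(2), any germ of a sheaf $Z$ at $\by$ is given by a section over some such $V\times_LC$. Using the added point, it extends to a section of $Z^+$ over $V_C$. This is (P1). Next, let $V_0$ be an \'etale neighbourhood of $\bx$, and let $a,b\in Z((V_0)_C)$ have the same germ at $\by$. By Fact~\ref{fact:rigid}(1), they agree on $V\times_LC$ for some open neighbourhood $V\subset(V_0)_L$ of the image of $\by$. The characteristic function of $V\times_LC$ in $V_C$ is then an element $e\in B(V)$ as required in (P2).

The categories $\Cov^\tau$ contain the finite \'etale covers and are stable under pullback, finite products and $Z\mapsto Z^+$. So, by Prop.~\ref{prop:push-rigid}, we can apply Prop.~\ref{prop:abstract}. By Fact~\ref{fact:rigid}(1), $B$ is the union of the sheaves $\mathcal Hom(X_L,\mathbf 2)$. As in the proof of Thm.~\ref{thm:lifting}, condition \eqref{eq:cond} therefore means $\gamma\by=\by'$. We conclude that, for each $\sigma\in\Gal_K$, the space of paths from $\by$ to $\by\sigma$ on $X_C$ maps homeomorphically onto the fibre of $\pidJ(X,\bx)\to\Gal_K$ over $\sigma$.

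For $\sigma=1$, this gives exactness on the left and in the middle, and the topological embedding. By Fact~\ref{fact:rigid}(5) applied to $X_C$, all fibres are non-empty, and we are free to change the base point. Choose it over a classical point $\xi\in X$. Then the composite
\[
\Gal_{\kappa(\xi)}\to\pidJ(X,\bx)\to\Gal_K
\]
is the inclusion of an open subgroup. So the second map is open and, as in Step~III of the proof of Thm.~\ref{thm:right}, has a continuous section.\qed

\end{document}
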